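\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Norm}{N}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Adele}{\mathbf{A}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Prescribed norms, one cyclic factor at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R37 (primary), 11R45, 12E25, 12F12 (secondary)}

\begin{abstract}
Frei, Loughran and Newton showed that a number field has an extension with any given finite abelian Galois group from which finitely many given elements are norms. We prove this in about a page, by induction on the group. A variant of the proof needs no class field theory and works over every Hilbertian field in which the order of the group is invertible. We also shorten the proof of the asymptotic formula for the number of such extensions of a number field.
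\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $k$ and a finite abelian group $G$. It is classical that $G$ is a Galois group over $k$. Can the extension be chosen so that finitely many elements of $k^*$, given in advance, are norms from it? Frei, Loughran and Newton \cite[Thm.~1.1]{FLN} showed that it can, and the purpose of this paper is to give a simple proof of their theorem.

\begin{theorem}\label{thm:existence}
For every number field $k$, every finite abelian group $G$ and every finitely generated subgroup $\cA\subset k^*$, some Galois extension $K/k$ satisfies $\Gal(K/k)\cong G$ and $\cA\subset\Norm_{K/k}K^*$.
\end{theorem}

We know of three earlier approaches. The original one counts extensions by conductor, using harmonic analysis. Harpaz and Wittenberg, in the appendix to \cite{FLN}, apply the descent and fibration methods to an auxiliary variety; they later treated all supersolvable groups \cite[Thm.~4.16]{HW}. The simplest approach, and the closest to ours, is that of Frei and Richard \cite{FR}. They construct a homomorphism from the idele class group to $G$ for which the elements of $\cA$ are local norms everywhere. They then force the Hasse norm principle to hold, by means of Tate's cohomological criterion. For a group with $r\geq2$ generators this takes $\binom r2$ pairs of places, chosen with the Chebotarev density theorem so that the decomposition groups account for all of $\wedge^2G$.

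The difficulty for non-cyclic $G$ is that local norms need not be global norms. Our observation is that this difficulty can be avoided. Suppose that we have already written $\alpha=\Norm_{E/k}\beta$. To enlarge the Galois group by a cyclic factor, we only need a cyclic extension $F/k$ such that $\beta$ is a norm from $EF$ to $E$. The extension $EF/E$ is cyclic, and we may choose $F$ \emph{after} $\beta$. One well-chosen rational prime then suffices, by Hasse's norm theorem for cyclic extensions.

Even Hasse's theorem can be replaced by an explicit formula. This leads to the following generalisation, which we have not seen in the literature.

\begin{theorem}\label{thm:hilbertian}
Theorem~\ref{thm:existence} remains true when $k$ is any Hilbertian field whose characteristic does not divide $|G|$.
\end{theorem}

In \cite{FLN}, Theorem~\ref{thm:existence} comes with a quantitative refinement. Our proof of existence has no need of it, but we give a short proof of this too. For a continuous homomorphism $\varphi:\Gal(\bar k/k)\to G$, let $K_\varphi$ be the fixed field of its kernel, $\Phi(\varphi)$ the norm of the conductor of $K_\varphi/k$, and $\varphi_v$ its localisation at a place $v$. As in \cite{FLN}, we call $\varphi$ a \emph{$G$-extension} if it is surjective, and we put
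\[
k_d=k(\mu_d,\sqrt[d]{\cA}),\qquad
\varpi=\sum_{g\in G\smallsetminus\{0\}}\frac1{[k_{|g|}:k]},
\]
where $|g|$ is the order of $g$.

\begin{theorem}[{\cite[Thms.~1.4 and 1.9, \S4.8]{FLN}}]\label{thm:count}
Let $k,G,\cA$ be as in Theorem~\ref{thm:existence}, with $G\neq0$. Let $X$ be the set of continuous homomorphisms $\varphi:\Gal(\bar k/k)\to G$ such that all elements of $\cA$ are local norms from $K_\varphi$ at all places.
\begin{enumerate}
\item Fix $\psi\in X$, for instance $\psi=0$, and a finite, possibly empty, set of places $\Sigma$. There is $c>0$ such that the number of $G$-extensions $\varphi$ with
\[
\Phi(\varphi)\leq B,\qquad \cA\subset\Norm_{K_\varphi/k}K_\varphi^*,\qquad
\varphi_v=\psi_v\ \text{ for all }v\in\Sigma
\]
is asymptotic to $cB(\log B)^{\varpi-1}$ as $B\to\infty$.
\item When the $G$-extensions in $X$ are ordered by conductor, $100\%$ of them satisfy the Hasse norm principle.
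\end{enumerate}
\end{theorem}

Unlike the fields built in \cite{FR}, those produced by our proof of Theorem~\ref{thm:existence} may fail the Hasse norm principle.

\begin{example}
Take $k=\QQ$, $G=(\ZZ/2\ZZ)^2$ and $\cA=\langle2\rangle$. The first step of the construction asks for a prime that splits completely in $\QQ(i,\sqrt2)$. We take $17$, and obtain $E=\QQ(\sqrt{17})$, where $\beta=(5+\sqrt{17})/2$ has norm $2$. The second step asks for a prime that splits completely in $E(i,\sqrt2,\sqrt\beta)$. We may take $89$: it is $1$ modulo $8$, and modulo $89$ we have $17\equiv27^2$, while the two reductions of $\beta$ are $4^2$ and $16^2$. Hence $2$ is a norm from $\QQ(\sqrt{17},\sqrt{89})$. All decomposition groups of this field are cyclic, so it fails the Hasse norm principle, by the theorem of Tate recalled in \S\ref{sec:proof_count}.
\end{example}

\subsection{Methodology and structure of the paper}
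The whole proof of Theorem~\ref{thm:existence} is in \S\ref{sec:cyclic}. Choosing each new ramified prime to split in a Kummer extension of the field built so far is a device of Scholz and Reichardt (see \cite[Ch.~2]{SerreTopics}). The use of such primes to secure local norms appears in \cite[\S4.2]{FLN} and in \cite[\S2.6]{FR}, where it settles the case of cyclic $G$. What we add is to apply it to norm preimages of the given elements, so that the cyclic case can be iterated.

The other two sections are complements, independent of each other. In \S\ref{sec:explicit} we reprove the inductive step by Galois theory and Kummer theory, and deduce Theorem~\ref{thm:hilbertian}. The cyclic extension used there is the corestriction of a Kummer extension, a well-known construction (see for example \cite{Saltman}). Our formula is an explicit instance of the projection formula for cyclic algebras.

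In \S\ref{sec:count} we prove Theorem~\ref{thm:count}. We keep the idelic parametrisation of \cite{Wood,FLN}, and the idea from \cite[\S4.2]{FLN} of verifying Tate's criterion on a growing finite set of places. The savings come from treating $X$ as a subgroup of finite index in a direct sum of local groups. Positivity of $c$ then follows by translating cosets, surjectivity needs no M\"obius inversion, and Wirsing's mean value theorem takes the place of the analysis of Artin $L$-functions. We do not recover the formula for $c$, or the error term for the count with local conditions, that are given in \cite[\S3]{FLN}.

\subsection{Notation and conventions}
The group $G$ is written additively, and composita are taken in a fixed algebraic closure. For a number field $k$ we write $\Adele^*$ for the ideles, $\OO_S$ for the $S$-integers and $k_v$ for the completion at $v$. For finite $v$, the valuation ring is $\OO_v$ and the residue field is $\FF_v$, of order $q_v$. Homomorphisms of topological groups are assumed continuous. An extension satisfies the \emph{Hasse norm principle} if every non-zero element of the base field that is a local norm at all places is a global norm.

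\section{Adding a cyclic factor}\label{sec:cyclic}

We use three textbook facts.
\begin{enumerate}
\item[(a)] Cyclic extensions of number fields satisfy the Hasse norm principle (Hasse; see \cite[\S9.6]{Tate}).
\item[(b)] In an unramified extension of non-archimedean local fields, every unit of the base field is a norm \cite[Ch.~V, \S2]{SerreLF}.
\item[(c)] Infinitely many rational primes split completely in any given number field.
\end{enumerate}
Fact (c) is elementary. Write the Galois closure as $\QQ[t]/(h)$ with $h\in\ZZ[t]$ monic. Infinitely many primes divide some value of $h$, and those not dividing its discriminant split completely.

\subsection{The inductive step}

\begin{proposition}\label{prop:step}
Let $E/k$ be an extension of number fields, $\cB\subset E^*$ a finite set and $n\geq2$. There is a cyclic extension $F/k$ of degree $n$ such that $F\cap E=k$ and $\cB\subset\Norm_{EF/E}(EF)^*$.
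\end{proposition}

\begin{proof}
Choose a finite set $P$ of rational primes such that the elements of $\cB$ are units at all finite places not above $P$. Form $L$ by adjoining to $E$ the $2n$th roots of unity and an $n$th root of each element of $\cB\cup P$. By (c), some prime $p\notin P$ with $p\nmid2n$ splits completely in $L$. Then $p\equiv1\bmod2n$, and $-1$ and all $\ell\in P$ are $n$th powers modulo $p$.

Let $C\subset\QQ(\mu_p)$ be the fixed field of the $n$th powers in $\Gal(\QQ(\mu_p)/\QQ)=\FF_p^*$. It is cyclic of degree $n$, totally ramified at $p$ and unramified at all other primes. Complex conjugation is $-1\in\FF_p^*$ and the Frobenius at $\ell$ is $\ell\in\FF_p^*$, so $\infty$ and all $\ell\in P$ split completely in $C$. As $p$ is unramified in $E$, we have $C\cap E=\QQ$ and so $[EC:E]=n$. Hence $F=kC$ is cyclic of degree $n$ over $k$, and $F\cap E=k$.

By (a), it remains to check that each $\beta\in\cB$ is a local norm from $EF=EC$ at each place $w$ of $E$.
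\begin{itemize}
\item If $w$ is archimedean or lies above $P$, then $w$ splits completely in $EC$.
\item If $w\mid p$, then $w$ splits completely in $L$, so $\beta=b^n$ with $b\in E_w$. The local degree $d$ of $EC/E$ divides $n$, and $\beta$ is the norm of $b^{n/d}$.
\item Otherwise $w$ is unramified in $EC$ and $\beta$ is a unit at $w$, so (b) applies.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}\label{sec:induction}
We use induction on $|G|$. If $G=0$, take $K=k$. Otherwise write $G\cong H\times\ZZ/n\ZZ$ with $n\geq2$, and let $\alpha_1,\dots,\alpha_s$ generate $\cA$. By induction there are a Galois extension $E/k$ with group $H$ and elements $\beta_i\in E^*$ with $\Norm_{E/k}\beta_i=\alpha_i$. Apply Proposition~\ref{prop:step} to $\cB=\{\beta_1,\dots,\beta_s\}$ and put $K=EF$. Since $E\cap F=k$, we have $\Gal(K/k)\cong H\times\ZZ/n\ZZ$. Moreover $\beta_i=\Norm_{K/E}\gamma_i$ for some $\gamma_i\in K^*$, and therefore $\alpha_i=\Norm_{K/k}\gamma_i$. \qed

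\section{Norms without class field theory}\label{sec:explicit}

Let $E/k$ now be a finite separable extension of arbitrary fields, let $\cB\subset E^*$ be finite, and let $n\geq2$ be invertible in $k$. Choose a finite Galois extension $L/k$, with group $\Gamma$, that contains $E$, a primitive $n$th root of unity $\zeta$, and the $n$th roots of all elements of $\cB$. For $x\in L^*$ put
\[
M_x=L[T_\tau:\tau\in\Gamma]\big/\big(T_\tau^n-\tau(x):\tau\in\Gamma\big).
\]
By Kummer theory, $M_x$ is a field if the elements $\tau(x)$ are $\ZZ/n\ZZ$-linearly independent in $L^*/L^{*n}$.

\subsection{An explicit norm}

\begin{lemma}\label{lem:explicit}
If $M=M_x$ is a field, then it contains a cyclic extension $F/k$ of degree $n$ such that $F\cap E=k$ and $\cB\subset\Norm_{EF/E}(EF)^*$.
\end{lemma}

\begin{proof}
Write $y_\tau$ for the image of $T_\tau$ in $M$. Extend the action of $\Gamma$ to $M$ by $\sigma(y_\tau)=y_{\sigma\tau}$. Let $\rho_\tau$ be the $L$-automorphism that multiplies $y_\tau$ by $\tau(\zeta)$ and fixes the other generators. Then $\sigma\rho_\tau\sigma^{-1}=\rho_{\sigma\tau}$. These automorphisms generate a group $(\ZZ/n\ZZ)^\Gamma\rtimes\Gamma$ of order $[M:k]$, so $M/k$ is Galois with this group. Define a homomorphism
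\[
\chi:\Gal(M/k)\to\ZZ/n\ZZ,\qquad \chi(\rho_\tau)=1,\quad\chi(\sigma)=0\qquad(\sigma,\tau\in\Gamma),
\]
and let $F$ be the fixed field of its kernel. As $\chi$ is already surjective on $\Gal(M/L)$, the extension $F/k$ is cyclic of degree $n$ and $F\cap L=k$.

Fix $\beta\in\cB$, and put $R=\{r\in L:r^n=\beta\}$ and $\Delta=\Gal(L/E)$. The group $\Delta$ acts on $R$, and it acts freely on $\Gamma$ by left multiplication. We can therefore choose $b_\tau\in R$, for $\tau\in\Gamma$, with $b_{\sigma\tau}=\sigma(b_\tau)$ for all $\sigma\in\Delta$. For $r\in R$ define $0\leq a(\tau,r)<n$ by $\tau(\zeta)^{a(\tau,r)}=r/b_\tau$, and set
\[
m_r=\prod_{\tau\in\Gamma}y_\tau^{a(\tau,r)},\qquad
z_j=\sum_{r\in R}r^jm_r\quad(j\in\ZZ).
\]
The $m_r$ are distinct members of the monomial basis of $M/L$, so $z_j\neq0$. By construction $\rho_\tau(m_r)=(r/b_\tau)m_r$. For $\sigma\in\Delta$ we have $a(\sigma\tau,\sigma r)=a(\tau,r)$, whence $\sigma(m_r)=m_{\sigma r}$. It follows that
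\[
\rho_\tau(z_j)=z_{j+1}/b_\tau,\qquad \sigma(z_j)=z_j\quad(\sigma\in\Delta),\qquad z_{j+n}=\beta z_j.
\]
Thus $\gamma_j=z_{j+1}/z_j$ depends only on $j\bmod n$. Moreover $g(\gamma_j)=\gamma_{j+\chi(g)}$ for all $g\in\Gal(M/E)$, because this group is generated by $\Delta$ and the $\rho_\tau$. Hence $\gamma_0\in EF$ and
\[
\Norm_{EF/E}\gamma_0=\gamma_0\gamma_1\cdots\gamma_{n-1}=z_n/z_0=\beta.\qedhere
\]
\end{proof}

\subsection{Second proof of Proposition~\ref{prop:step}}
Let $k$ be a number field. By (c), there is a prime $\mathfrak p$ of $L$ with $|\Gamma|$ distinct conjugates under $\Gamma$. By the Chinese remainder theorem, some $x\in L^*$ has valuation $1$ at $\mathfrak p$ and $0$ at the other conjugates. The valuations at these primes show that the $\tau(x)$ are independent modulo $n$th powers, so Lemma~\ref{lem:explicit} applies. \qed

\subsection{Proof of Theorem~\ref{thm:hilbertian}}
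We use the defining property of a Hilbertian field $k$: if $h\in k(t)[U]$ is monic, separable and irreducible, then $h(t_0,U)$ is defined and irreducible for infinitely many $t_0\in k$.

In the setting above, write $L=k(\theta)$ and consider the finite free $k[t]$-algebra
\[
\mathcal M=L[t][T_\tau:\tau\in\Gamma]\big/\big(T_\tau^n-(t-\tau(\theta)):\tau\in\Gamma\big).
\]
The $t-\tau(\theta)$ are distinct primes of $L[t]$. By Kummer theory, $\mathcal M\otimes_{k[t]}k(t)$ is therefore a field, and it is separable over $k(t)$. A primitive element, with minimal polynomial $h$, gives an isomorphism $\mathcal M[1/d]\cong k[t,1/d][U]/(h)$ for some non-zero $d\in k[t]$. Choose $t_0\in k$ with $t_0\neq\theta$, $d(t_0)\neq0$ and $h(t_0,U)$ irreducible. Then $M_{t_0-\theta}=\mathcal M/(t-t_0)$ is a field.

By Lemma~\ref{lem:explicit}, Proposition~\ref{prop:step} thus holds over $k$ whenever $E/k$ is finite and separable and $n$ is invertible in $k$. The induction of \S\ref{sec:induction} now applies unchanged. \qed

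\section{Counting by conductor}\label{sec:count}

In this section $k$ is a number field and $G$ has exponent $e>1$.

\subsection{Class field theory}
Via the Artin map, we regard homomorphisms $\Gal(\bar k/k)\to G$ as homomorphisms $\varphi:\Adele^*/k^*\to G$. The decomposition group at $v$ is then $\varphi_v(k_v^*)$, and the group of local norms is $\Ker\varphi_v$. In particular,
\[
X=\{\varphi:\varphi_v(\cA)=0\text{ for all }v\}
\]
is a group.

Fix a finite set $S$ of places, containing those that are archimedean or divide $e$, such that $\cA\subset\OO_S^*$ and $\OO_S$ is a principal ideal domain. Put $U_v=k_v^*$ for $v\in S$ and $U_v=\OO_v^*$ otherwise, so that $\Adele^*/k^*=(\prod_vU_v)/\OO_S^*$. Define
\[
Y_v=\{z\in\Hom(U_v,G):z(\cA)=0\},\qquad Y=\bigoplus_vY_v.
\]
Each $Y_v$ is finite. The group $X$ is the kernel of the restriction map $Y\to\Hom(\OO_S^*,G)$. As $\OO_S^*$ is finitely generated, $X$ has finite index in $Y$.

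Extend $\Phi$ to $Y$ by $\Phi(y)=\prod_v\Phi_v(y_v)$, where $\Phi_v$ is the norm of the local conductor, taken to be $1$ at archimedean places. Then
\begin{equation}\label{eq:submult}
\Phi(-y)=\Phi(y),\qquad\Phi(y+y')\leq\Phi(y)\Phi(y').
\end{equation}
For $Z\subset Y$ let $N(Z,B)=\#\{y\in Z:\Phi(y)\leq B\}$. The \emph{density} of $Z$ is the limit of $N(Z,B)/N(Y,B)$ as $B\to\infty$, if it exists.

Let $v\notin S$. As $v\nmid e$, we have $Y_v=\Hom(\FF_v^*/(\cA\bmod v),G)$, and $\Phi_v(z)=q_v$ for $z\neq0$. A divisor $d$ of $e$ divides the order of the cyclic group $\FF_v^*/(\cA\bmod v)$ exactly when $d\mid q_v-1$ and $\cA\bmod v\subset\FF_v^{*d}$, that is, when $v$ splits completely in $k_d$. Hence
\begin{equation}\label{eq:Yv}
|Y_v|-1=\#\{g\in G\smallsetminus\{0\}:v\text{ splits completely in }k_{|g|}\}.
\end{equation}

\subsection{Mean values of characters}
We use the following special case of Wirsing's theorems \cite[Satz~1.1 and Satz~1.2.2]{Wirsing}. Let $f,f'$ be real multiplicative functions with $|f'|\leq f$. Suppose that $f$ is bounded on prime powers and that $\sum_{p\leq B}f(p)(\log p)/p\sim\kappa\log B$ with $\kappa>0$. Write $P_f(B)=\prod_{p\leq B}\sum_{\nu\geq0}f(p^\nu)p^{-\nu}$. Then
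\begin{equation}\label{eq:wirsing}
\sum_{n\leq B}f'(n)=C_\kappa\frac B{\log B}\big(P_{f'}(B)+o(P_f(B))\big),
\end{equation}
where $C_\kappa>0$ depends only on $\kappa$.

For a character $\lambda:Y\to S^1$, with restriction $\lambda_v$ to $Y_v$, put
\[
m_v(\lambda)=\frac{\sum_{z\in Y_v}\lambda_v(z)\Phi_v(z)^{-1}}{\sum_{z\in Y_v}\Phi_v(z)^{-1}}.
\]
This is $1$ if $\lambda_v$ is trivial. If $\lambda_v$ is non-trivial and $v\notin S$, then
\begin{equation}\label{eq:mv}
0<m_v(\lambda)=\frac{q_v-1}{q_v+|Y_v|-1}\leq1-\frac1{q_v}.
\end{equation}
So the product $m(\lambda)=\prod_vm_v(\lambda)$ has a well-defined value, possibly zero.

\begin{lemma}\label{lem:mean}
We have $N(Y,B)\sim c_0B(\log B)^{\varpi-1}$ for some $c_0>0$. For every character $\lambda$ of $Y$,
\[
\lim_{B\to\infty}\frac1{N(Y,B)}\sum_{\substack{y\in Y\\ \Phi(y)\leq B}}\lambda(y)=m(\lambda).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:submult}, $\Phi$ is invariant under the finite subgroup $Y^0=\{y:\Phi(y)=1\}$, which is the direct sum of the $Y^0\cap Y_v$. If $\lambda$ is non-trivial on $Y^0$, then both the sum and $m(\lambda)$ vanish. Otherwise the function
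\[
f_\lambda(n)=\frac1{|Y^0|}\sum_{\Phi(y)=n}\lambda(y)
\]
is multiplicative, and it is real by \eqref{eq:submult}. Let $f$ be the function attached to the trivial character. Then $|f_\lambda|\leq f$, and $f$ is bounded on prime powers because the $|Y_v|$ are bounded.

For almost all $p$ we have $f(p)=\sum_{q_v=p}(|Y_v|-1)$. The prime ideal theorem \cite[Thm.~8.9]{MV} shows that a number field has $B/\log B+O(B/\log^2B)$ primes of norm at most $B$. Applying it to the fields $k_d$ and using \eqref{eq:Yv}, we get
\[
\sum_{p\leq B}f(p)=\varpi\frac B{\log B}+O\Big(\frac B{\log^2B}\Big).
\]
By partial summation, Wirsing's hypothesis holds with $\kappa=\varpi$, and the difference $\sum_{p\leq B}f(p)/p-\varpi\log\log B$ converges. Hence $P_f(B)/(\log B)^\varpi$ has a positive limit. Since $P_{f_\lambda}(B)/P_f(B)\to m(\lambda)$, both claims follow from \eqref{eq:wirsing}.
\end{proof}

\subsection{Positivity}

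\begin{lemma}\label{lem:coset}
Every coset $Z$ of a subgroup of finite index in $Y$ has a density, and this density is positive.
\end{lemma}

\begin{proof}
The indicator function of $Z$ is a finite linear combination of characters, so the density exists by Lemma~\ref{lem:mean}. Cover $Y$ by translates $t_1+Z,\dots,t_l+Z$ and put $D=\max_i\Phi(t_i)$. By \eqref{eq:submult} we have $N(Y,B)\leq l\,N(Z,DB)$. As $N(Y,DB)\sim D\,N(Y,B)$, the density is at least $1/(lD)$.
\end{proof}

\subsection{Decomposition groups}

\begin{lemma}\label{lem:pairs}
Let $g,h\in G$. The set of $\varphi\in X$ for which no decomposition group contains both $g$ and $h$ has density zero.
\end{lemma}

\begin{proof}
Let $V$ be the set of $v\notin S$ that split completely in $k_e$, so that $\sum_{v\in V}1/q_v=\infty$. For $v\in V$ we have $Y_v=\Hom(\FF_v^*,G)\cong G$. Choose a generator $\pi_v$ of the corresponding prime of $\OO_S$, and define a homomorphism
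\[
b_v:Y\to G,\qquad b_v(y)=-\sum_{w\neq v}y_w(\pi_v).
\]
For $\varphi\in X$ we have $b_v(\varphi)=\varphi_v(\pi_v)$, since $\varphi$ vanishes on $k^*$.

Let $T\subset V$ be finite. Give $\prod_{v\in T}(Y_v\times G)$ the product probability measure that is proportional to $1/\Phi_v$ on each $Y_v$ and uniform on each copy of $G$. We claim that this is the limiting distribution of $(y_v,b_v(y))_{v\in T}$, as $y$ runs over $Y$ ordered by $\Phi$. It suffices to compare the means of the characters
\[
\lambda(y)=\prod_{v\in T}\xi_v(y_v)\,\eta_v(b_v(y)),
\]
where $\xi_v$ and $\eta_v$ are characters of $Y_v$ and $G$. If all $\eta_v$ are trivial, Lemma~\ref{lem:mean} gives the required value. If some $\eta_u$ is non-trivial, we must show that $m(\lambda)=0$.

The place $u$ is unramified in $J=k_e(\sqrt[e]{\pi_v}:v\in T\smallsetminus\{u\})$. So $J'=J(\sqrt[e]{\pi_u})$ is cyclic of degree $e$ over $J$, by Eisenstein's criterion. Consider the places $w\notin S\cup T$ whose Frobenius in $\Gal(J'/k)$ generates $\Gal(J'/J)$. By the Chebotarev density theorem, $\sum1/q_w$ diverges over these places. Any such $w$ lies in $V$. Moreover $\pi_u$ generates $\FF_w^*/\FF_w^{*e}\cong\ZZ/e\ZZ$, while $\pi_v$ is an $e$th power modulo $w$ for all other $v\in T$. Thus $\lambda_w(z)=\eta_u(-z(\pi_u))$, and $z(\pi_u)$ runs through $G$ as $z$ runs through $Y_w$. So $\lambda_w$ is non-trivial, and \eqref{eq:mv} gives $m(\lambda)=0$. This proves the claim.

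For each $v\in V$ choose $z_v\in Y_v$ whose image contains $g$. The point $(z_v,h)$ has measure at least $1/(|G|^2q_v)$ in $Y_v\times G$. Every $y$ in the set of the lemma satisfies $(y_v,b_v(y))\neq(z_v,h)$ for all $v\in T$. The upper density of that set is therefore at most
\[
\prod_{v\in T}\Big(1-\frac1{|G|^2q_v}\Big),
\]
which tends to zero as $T$ exhausts $V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}\label{sec:proof_count}
By a theorem of Tate \cite[\S11.4]{Tate}, a Galois extension with group $G$ and decomposition groups $G_v$ satisfies the Hasse norm principle if and only if $\mathrm H^3(G,\ZZ)\to\prod_v\mathrm H^3(G_v,\ZZ)$ is injective. For finite abelian $G$, the group $\mathrm H^3(G,\ZZ)$ is naturally dual to $\mathrm H_2(G,\ZZ)=\wedge^2G$ \cite[Thm.~V.6.4]{Brown}. The condition thus says that the images of the $\wedge^2G_v$ generate $\wedge^2G$.

By Lemma~\ref{lem:pairs}, for all $\varphi\in X$ outside a set of density zero, every pair of elements of $G$ lies in some decomposition group. Such a $\varphi$ is surjective and satisfies the Hasse norm principle, so $\cA\subset\Norm_{K_\varphi/k}K_\varphi^*$. As $X$ has positive density by Lemma~\ref{lem:coset}, this proves (2).

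It also shows that the extensions counted in (1) make up all but a density zero subset of
\[
\{\varphi\in X:\varphi_v=\psi_v\text{ for all }v\in\Sigma\}.
\]
This set is a coset of a subgroup of finite index in $Y$, so (1) follows from Lemmas~\ref{lem:mean} and~\ref{lem:coset}. \qed

\end{document}
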